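# A short proof of the classification of special pure gradings on $E_6$, $E_7$, $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draper, Elduque and Kochetov classified the special pure gradings on the simple Lie algebras of type $E$ up to equivalence and up to isomorphism, and computed their Weyl groups. We prove all three results from textbook facts. We reverse the order of their argument and settle isomorphism first, using a normal form for one linear map over $\mathbb F_2$. The equivalence classes and the Weyl groups then follow as corollaries. We also show that, apart from one family on $E_7$, these gradings are determined up to isomorphism by the function $g\mapsto\dim L_g$.

## 1. Statement and previous work

Let $L$ be a simple Lie algebra of type $E_n$, $n\in\{6,7,8\}$, over an algebraically closed field of characteristic $0$. Let $\Gamma: L=\bigoplus_{g\in G}L_g$ be a grading by an abelian group, written additively. Put $d(g)=\dim L_g$, and let $T$ be the subgroup generated by the support. The grading is *special* if $L_0=0$. It is *pure* if some $L_s$ with $s\ne0$ contains a Cartan subalgebra $\mathfrak h$.

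Two gradings are *equivalent* if an automorphism of $L$ maps the nonzero components of one onto those of the other. Two $G$-gradings are *isomorphic* if this can be done preserving degrees. The *universal group* $U$ is the abelian group generated by the support, subject only to the relations imposed by nonzero brackets of components. The *Weyl group* $W(\Gamma)\le\operatorname{Aut}U$ is induced by the automorphisms of $L$ that permute the components. The *type* $1^{c_1}2^{c_2}\cdots$ records that there are $c_i$ components of dimension $i$.

### The invariants

Let $\Gamma$ be special and pure, with $\mathfrak h\subseteq L_s$. Let $\Phi$ be the root system of $\mathfrak h$, normalized by $(\alpha,\alpha)=2$, and let $R=\mathbb Z\Phi$. The space $V=R/2R$ carries the quadratic form $q(\bar r)=\frac12(r,r)\bmod 2$, with polar form $b$.

We shall see that $2T=0$, and that in the coarsened grading by $A=T/\langle s\rangle$ the degrees of the root spaces define a linear surjection
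$$p:V\to A,\qquad E:=\ker p .$$
We shall also see that there are two possibilities.

* **Ordinary case:** $q(E)=0$. We call $k=\dim E$ the *index*. Put $B=p(E^\perp)$, with the quadratic form $Q(pv)=q(v)$ for $v\in E^\perp$. Let $H\le T$ be the preimage of $B$.
* **Exceptional case:** $n=7$ and $E=\operatorname{rad}b$. Define a form on $A$ by $\beta(pu,pv)=b(u,v)$.

Call $g$ a *Cartan degree* if $L_g$ is a Cartan subalgebra. Let $S$ be the subgroup generated by the Cartan degrees, and let $K=\langle t\in T: L_t=0\rangle$. Following [DEK, §6], put
$$
\operatorname{Inv}(\Gamma)=
\begin{cases}
(T) & \text{if } (n,k)=(8,4),\\
(T,K,S) & \text{if } (n,k)=(8,3),\\
(T,S) & \text{if } (n,k)=(7,3),\\
(T,H,S,Q) & \text{in the other ordinary cases},\\
(T,S,\beta) & \text{in the exceptional case}.
\end{cases}
$$

**Theorem A** (Draper–Elduque–Kochetov).

1. *Up to equivalence there is exactly one special pure grading for each index $0\le k\le n-4$, and there are no others. This gives three classes for $E_6$, four for $E_7$ and five for $E_8$. The universal group is $\mathbb Z_2^{\,n+1-k}$, and the types are in the table below. Ordinary gradings have $T=U$. Exceptional gradings have $T\cong\mathbb Z_2^7$ and are equivalent to the grading of index $0$.*
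2. *Two special pure $G$-gradings $\Gamma,\Gamma'$ are isomorphic if and only if $\operatorname{Inv}(\Gamma)=\operatorname{Inv}(\Gamma')$.*
3. *If $\Gamma$ is regarded as a $U$-grading, then $W(\Gamma)$ is the stabilizer of $\operatorname{Inv}(\Gamma)$ in $\operatorname{Aut}U$.*

| | $k=0$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|---|---|
| $E_6$ | $1^{72}\,6^1$ | $1^{32}\,2^{20}\,6^1$ | $2^{24}\,4^6\,6^1$ | | |
| $E_7$ | $1^{126}\,7^1$ | $1^{66}\,2^{30}\,7^1$ | $2^{48}\,3^2\,4^6\,7^1$ | $4^{28}\,7^3$ | |
| $E_8$ | $1^{240}\,8^1$ | $1^{128}\,2^{56}\,8^1$ | $2^{96}\,4^{12}\,8^1$ | $4^{56}\,8^3$ | $8^{31}$ |

**Theorem B.** *Let $\Gamma,\Gamma'$ be special pure $G$-gradings, with $\Gamma$ ordinary. They are isomorphic if and only if $\dim L_g=\dim L'_g$ for all $g\in G$. Consequently, for every special pure grading,*
$$W(\Gamma)=\{\omega\in\operatorname{Aut}U:\ \dim L_{\omega(u)}=\dim L_u\text{ for all }u\in U\}.$$

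### Previous work

Hesselink [He] introduced pure gradings and described them by a Chevalley involution and a sublattice of $R$. The content of Lemmas 2 and 3(b) below goes back to him. Yu [Y] classified all elementary abelian $2$-subgroups of the automorphism groups of compact simple Lie algebras, and found their automizers in the exceptional types. That much longer classification gives another route to the Weyl groups for $E_6$ and $E_8$.

Theorem A, its invariants, and the idea of studying $E$ through $q$ are due to [DEK]. To my knowledge, theirs is the only previous proof of the whole theorem. It runs as follows.

* The twelve types are counted separately.
* The stabilizer of $s$ in $W(\Gamma)$ is computed using the Cartan–Dieudonné theorem and block matrices.
* Two of the full Weyl groups are identified by order counts and by models of $E_8$ and $E_7$ built on the Hamming and simplex codes. A third is quoted from [He].
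* The isomorphism classification is deduced from the Weyl groups through the theory of almost fine gradings [EK].

### What is new

The contribution is the proof. A pure grading is determined by $p$, by the isomorphism theorem for semisimple Lie algebras (Lemma 3). The map $p$ has a normal form written in terms of the invariants alone (Lemma 4). These two facts replace all the steps listed above, and the normal form also gives the twelve types by one formula.

Theorem B is a by-product which is not stated in [DEK]. It is close in spirit to [Y], since $d$ encodes the traces of the automorphisms defining the grading.

We use no result from [DEK], [He], [EK] or [Y]. Besides the basic theory of Cartan subalgebras and roots, we use two textbook facts. We write $L^\alpha$ for root spaces and $h_\alpha$ for coroots.

**(I) The isomorphism theorem** [Hu, 14.2–14.3]. Let $w:\Phi\to\Phi'$ be an isomorphism between the root systems of two Cartan subalgebras, and let $\alpha_1,\dots,\alpha_n$ be a base of $\Phi$. Take $e_i\in L^{\alpha_i}$ and $f_i\in L^{-\alpha_i}$ with $[e_i,f_i]=h_{\alpha_i}$, and likewise $e_i',f_i'$ for $w\alpha_i$. Then some automorphism of $L$ sends $e_i\mapsto e_i'$ and $f_i\mapsto f_i'$ for all $i$. In particular, there is an involutive automorphism $\sigma$ which is $-1$ on $\mathfrak h$ and interchanges $L^\alpha$ and $L^{-\alpha}$.

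**(II) Quadratic forms over $\mathbb F_2$** [G, Theorem 12.9]. A quadratic space is *regular* if the form vanishes at no nonzero vector of the radical of its polar form. Every regular space is an orthogonal sum of hyperbolic planes $\Pi_+$ (form $xy$) and at most one further summand. That summand is a line (form $x^2$) or the plane $\Pi_-$ (form $x^2+xy+y^2$).

The sum $\gamma=\sum_v(-1)^{q(v)}$ is multiplicative on orthogonal sums, and equals $2,0,-2$ on these three spaces. So the dimension and $\gamma$ determine a regular space and its number of summands $\Pi_+$. In dimension $r$, exactly $(2^r-\gamma)/2$ vectors have $q=1$.

## 2. Roots modulo 2

The following lemma is classical; see [Bo, Ch. VI, exercises to §4] and [Be]. We include a proof.

**Lemma 1.**

(a) *$V$ is regular, with $\gamma(V)=-8,0,16$ for $n=6,7,8$. Hence it has $n-4$ summands $\Pi_+$. The radical of $b$ is zero for $n=6,8$. For $n=7$ it is $\{0,a\}$, with $q(a)=1$.*

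(b) *Reduction modulo $2$ maps the set $\Phi^+$ of positive roots bijectively onto $\{v:q(v)=1\}\setminus\operatorname{rad}b$.*

(c) *If $\Phi'$ is another root system of type $E_n$, every isometry $\phi:V\to V'$ is induced by an isomorphism $\Phi\to\Phi'$.*

*Proof.* (a) Deleting a node from the extended Dynkin diagrams gives sublattices $A_2\perp A_2\perp A_2\subset E_6$ and $E_6\perp A_2\subset E_8$. Both have index $3$, by comparing determinants. Passing to a sublattice of odd index does not change the reduction modulo $2$, and $A_2$ reduces to $\Pi_-$. So $V(E_6)\cong\Pi_-^3$ and $V(E_8)\cong\Pi_-^4$.

For $E_7$, in Bourbaki's numbering, $a=\bar\alpha_2+\bar\alpha_5+\bar\alpha_7$ is orthogonal to every $\bar\alpha_i$ and has $q(a)=1$. Thus $V(E_7)=V(E_6)\perp\langle a\rangle$.

(b) The difference of two distinct roots has squared length at most $6$ unless they are opposite, whereas nonzero vectors of $2R$ have squared length at least $8$. So reduction is injective on $\Phi^+$. Each root has inner product $-1$ with some root, so its class is outside the radical. Finally, there are $36,63,120$ positive roots, and by (a) there are $36,64,120$ vectors with $q=1$.

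(c) By (b), $\phi(\bar\alpha_i)$ is the class of a root $\alpha_i'$. For $i\neq j$, the number $(\alpha_i',\alpha_j')$ lies in $\{0,\pm1\}$ and is congruent to $(\alpha_i,\alpha_j)$ modulo $2$. The Dynkin diagram is a tree, so we can choose the signs of the $\alpha_i'$ successively to make these numbers equal. Then $\alpha_i\mapsto\alpha_i'$ defines a Euclidean isometry $w$. It sends the simple roots into $\Phi'$ and conjugates the simple reflections to reflections of $\Phi'$. Hence $w\Phi\subseteq\Phi'$, and equality holds by counting. ∎

## 3. Pure gradings and linear maps

**Lemma 2.** *Let $\Gamma$ be pure, with $\mathfrak h\subseteq L_s$ and $s\neq0$. Then $2T=0$, and there is a linear surjection $p:V\to A=T/\langle s\rangle$ with the following property. For every root $\alpha$ and every $g$ in the coset $p(\bar\alpha)$, there are $e\in L^\alpha$ and $f\in L^{-\alpha}$ with*
$$[e,f]=h_\alpha,\qquad e+f\in L_g,\qquad e-f\in L_{g+s}.\tag{1}$$

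*Proof.* A character $\chi$ of $T$ defines an automorphism of $L$, acting as $\chi(g)$ on $L_g$. It is the scalar $\chi(s)$ on $\mathfrak h$, so multiplication by $\chi(s)$ permutes the roots, and $\chi(s)=\pm1$. Characters separate the points of the finitely generated group $T$, so $2s=0$.

The operators $(\operatorname{ad}h)^2$, $h\in\mathfrak h$, therefore preserve degrees. So their joint eigenspaces, which are $\mathfrak h$ and the planes $P_\alpha=L^\alpha\oplus L^{-\alpha}$, are graded subspaces.

Take any nonzero homogeneous element $e+f\in P_\alpha$, of degree $g$ say. Then $e-f=\frac12[h_\alpha,e+f]$ is nonzero of degree $g+s\ne g$. So these two vectors form a basis of $P_\alpha$, and $e,f\neq0$. Multiplying both by one scalar gives (1). Since $[e-f,e+f]=2h_\alpha\in L_s$, we get $2g=0$. Hence $2T=0$.

In the coarsened $A$-grading each $P_\alpha$ has a single degree. Define $p$ linearly by sending $\bar\alpha_i$ to the degree of $P_{\alpha_i}$. Root vectors are iterated brackets of vectors in the $L^{\pm\alpha_i}$, so $P_\alpha$ has degree $p(\bar\alpha)$ for every root $\alpha$. These degrees generate $A$. ∎

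Write $\bar g$ for the image of $g\in T$ in $A$. By (1),
$$d(g)=\#\{\alpha\in\Phi^+:p(\bar\alpha)=\bar g\}+n\,\delta_{g,s}.\tag{2}$$
So $\Gamma$ is special if and only if $E=\ker p$ contains no class of a root, and then $L_s=\mathfrak h$.

In that case every $L_g$ is abelian, because $[L_g,L_g]\subseteq L_0=0$. It is also spanned by semisimple elements, because $e\pm f$ are semisimple in their copy of $\mathfrak{sl}_2$. So $L_g$ is toral, and
$$g\text{ is a Cartan degree}\iff d(g)=n.\tag{3}$$

**Lemma 3.**

(a) *Let $\Gamma,\Gamma'$ be pure gradings with the same $T$ and $s$, and with maps $p:V\to A$ and $p':V'\to A$. If $p=p'\phi$ for an isometry $\phi:V\to V'$, then $\Gamma\cong\Gamma'$.*

(b) *Every linear surjection $p:V\to A$ comes from a pure grading $\Gamma(p)$ with $T=A\times\mathbb F_2$ and $s=(0,1)$.*

*Proof.* (a) Lift $\phi$ to $w:\Phi\to\Phi'$ by Lemma 1(c). Choose $g_i$ in the coset $p(\bar\alpha_i)=p'(\overline{w\alpha_i})$. Take $e_i,f_i$ as in (1) for $(\Gamma,\alpha_i,g_i)$, and $e_i',f_i'$ for $(\Gamma',w\alpha_i,g_i)$. The automorphism given by (I) sends the homogeneous generators $e_i\pm f_i$ of $L$ to elements of the same degrees in $\Gamma'$. So it maps each $L_g$ into $L'_g$, and hence onto it.

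(b) Give $\mathfrak h$ degree $0$ and $L^\alpha$ degree $p(\bar\alpha)$. The involution $\sigma$ preserves this $A$-grading. Let $L_{(x,i)}$ be the $(-1)^i$-eigenspace of $\sigma$ in the component of degree $x$. ∎

## 4. The normal form

By Lemma 1(b), $E$ contains no class of a root if $q(E)=0$, or if $n=7$ and $E=\langle a\rangle$. Conversely, suppose that $E$ contains no such class and $q(E)\neq0$. Then $n=7$, and $a$ is the only vector of $E$ with $q=1$. Since $q(v+a)=q(v)+1$, half the vectors of $E$ have $q=1$, so $E=\langle a\rangle$. Thus a pure grading is special exactly when it is ordinary or exceptional.

**Lemma 4.** *Up to an isometry of $V$, the map $p:V\to A$ is determined by $(A,B,Q)$ in the ordinary case, and by $(A,\beta)$ in the exceptional case.*

*Proof.* In the ordinary case $E\subseteq E^\perp$ and $E\cap\operatorname{rad}b=0$. So $b$ pairs $E$ perfectly with $V/E^\perp\cong A/B$. Fix any $x_1,\dots,x_k\in A$ forming a basis modulo $B$. Choose $v_i\in p^{-1}(x_i)$, and let $u_1,\dots,u_k$ be the basis of $E$ with $b(u_i,v_j)=\delta_{ij}$. Replace the $v_i$ simultaneously by
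$$v_i+q(v_i)u_i+\sum_{j<i}b(v_i,v_j)u_j .$$
This preserves $p(v_i)$ and $b(u_i,v_j)$, and it makes all $q(v_i)$ and $b(v_i,v_j)$ zero.

Now the $\langle u_i,v_i\rangle$ are mutually orthogonal hyperbolic planes. Let $M$ be the orthogonal complement of their sum. Then $E^\perp=E\oplus M$, so $p$ maps $M$ isometrically onto $B$. In the resulting coordinates $V=\mathbb F_2^k\times\mathbb F_2^k\times B$ we have
$$q(\lambda,\mu,y)=\sum_i\lambda_i\mu_i+Q(y),\qquad p(\lambda,\mu,y)=\sum_i\mu_ix_i+y.\tag{4}$$
For two maps with the same $(A,B,Q)$ we can use the same $x_i$, and we get the same formulas.

In the exceptional case $v\mapsto(p(v),q(v))$ is a bijection $V\to A\times\mathbb F_2$. In these coordinates $p$ and $q$ are the projections, and addition is
$$(x,t)+(x',t')=(x+x',\,t+t'+\beta(x,x')).$$
This description involves only $(A,\beta)$. ∎

Lemmas 3(a) and 4 give the key statement.

**Proposition 5.** *A special pure $G$-grading with a chosen Cartan degree $s$ is determined up to isomorphism by $(T,s,B,Q)$ if it is ordinary, and by $(T,s,\beta)$ if it is exceptional.* ∎

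## 5. Proof of Theorem A

### Part 1

*Ordinary gradings.* By (4), $V\cong\Pi_+^k\perp B$. So $B$ is regular, with
$$\dim B=n-2k,\qquad\gamma(B)=2^{-k}\gamma(V),$$
and $k\le n-4$ by Lemma 1(a). Conversely, for each $k\le n-4$ there is a $k$-dimensional subspace $E$ with $q(E)=0$. Lemma 3(b), applied to $V\to V/E$, then gives a grading of index $k$.

If two gradings have the same index, their spaces $B,B'$ are isometric by (II). Extend an isometry to a linear isomorphism $A\to A'$, and lift this to an isomorphism $T\to T'$ with $s\mapsto s'$. After this relabelling of degrees, Proposition 5 applies. So the two gradings are equivalent.

*Exceptional gradings.* Here $|T|=2^7$. Identify $(T,s)$ with $(A\times\mathbb F_2,(0,1))$, so that $\Gamma\cong\Gamma(p)$ by Lemma 3(a). Each fibre of $p$ contains just one vector with $q=1$, so $p$ takes distinct nonzero values on the classes of positive roots. Hence the components of $\Gamma(p)$ are $\mathfrak h$ and the eigenlines of $\sigma$ in the planes $P_\alpha$. These are also the components of $\Gamma(\mathrm{id}_V)$, which has index $0$.

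*Types.* In the ordinary case, (4) shows that the number of $v\in p^{-1}(x)$ with $q(v)=1$ is
$$
m(x)=\begin{cases}
2^{k-1}&\text{if }x\notin B,\\
2^k&\text{if }x\in B,\ Q(x)=1,\\
0&\text{if }x\in B,\ Q(x)=0.
\end{cases}\tag{5}
$$
By (2) and Lemma 1(b), for $g\in T\setminus\{s\}$,
$$
d(g)=\begin{cases}m(\bar g)-1&\text{if }n=7\text{ and }\bar g=p(a),\\ m(\bar g)&\text{otherwise.}\end{cases}\tag{6}
$$
Note that $p(a)\in B$ and $Q(p(a))=1$. The number of vectors in $B$ with $Q=1$ is
$$\nu=\tfrac12\bigl(2^{n-2k}-2^{-k}\gamma(V)\bigr).$$
So, besides $\mathfrak h$, there are $2(2^{n-k}-2^{n-2k})$ components of dimension $2^{k-1}$ and $2\nu$ components of dimension $2^k$, except that for $n=7$ two of the latter have dimension $2^k-1$. This is the table. Different indices give different types, and hence inequivalent gradings.

*Universal groups.* Let $\Gamma$ be ordinary, and regard it as a $U$-grading. This grading is special and pure, with the same $\mathfrak h$. The natural surjection $U\to T$ shows that the kernel of its linear map lies in $E$, so it is ordinary too. It has the same type as $\Gamma$, hence the same index. Therefore $|U|=2^{n+1-k}=|T|$, and $U=T$.

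### Part 2

By (3) and the table, the Cartan degree is unique unless the grading is ordinary with $(n,k)=(7,3)$, $(8,3)$ or $(8,4)$. In those three cases $\operatorname{Inv}(\Gamma)$ does not refer to $s$. So $\operatorname{Inv}(\Gamma)$ involves no choices, and isomorphic gradings have equal invariants.

For the converse, by Proposition 5, it suffices to show that $\operatorname{Inv}(\Gamma)$ determines the set of Cartan degrees and, for each Cartan degree $s$, the datum in that proposition. When $s$ is unique we have $S=\{0,s\}$, and $\operatorname{Inv}(\Gamma)$ is that datum. In the other three cases we read off the answer from (3), (5) and (6).

* For $(8,4)$, every nonzero element of $T$ is a Cartan degree, and $B=0$.
* For $(7,3)$ and $(8,3)$ we have $\nu=1$. Let $y$ be the only vector of $B$ with $Q(y)=1$. The Cartan degrees are $s$ and the two elements above $y$, so they are the three nonzero elements of $S$. Since $S/\langle s\rangle=\{0,y\}$, it remains only to recover $H$. For $n=7$ we have $\dim B=1$, so $H=S$. For $n=8$ we have $|H|=8$, and the zeros of $d$ on $T$ are $0$ and the four elements of $H\setminus S$. These generate $H$, so $H=K$.

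### Part 3

For $\omega\in\operatorname{Aut}U$, let ${}^\omega\Gamma$ be the grading in which $L_u$ has degree $\omega(u)$. By definition, $\omega\in W(\Gamma)$ if and only if ${}^\omega\Gamma\cong\Gamma$. By part 2, this holds if and only if $\omega$ fixes $\operatorname{Inv}(\Gamma)$. ∎

**The Weyl groups explicitly.** The same argument, using Proposition 5, shows in all twelve cases that the stabilizer of $s$ in $W(\Gamma)$ is
$$\{\omega\in\operatorname{Aut}U:\ \omega(s)=s,\ \ \omega(H)=H,\ \ \omega\text{ induces an isometry of }(B,Q)\}.$$
In nine cases this is all of $W(\Gamma)$. For $(8,4)$, $(8,3)$ and $(7,3)$, the Weyl group is respectively $\mathrm{GL}_5(\mathbb F_2)$, the stabilizer of the flag $S<K$, and the stabilizer of $S$. In the last two cases the restriction map $W(\Gamma)\to\mathrm{GL}(S)\cong\mathrm{Sym}_3$ is a split surjection: let $\mathrm{GL}(S)$ act trivially on a complement of $S$ in $U$. These are the descriptions in [DEK, §5].

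## 6. Proof of Theorem B

Isomorphic gradings clearly have the same function $d$. Suppose conversely that $d=d'$. Then $T=T'$ and the types agree, so $\Gamma'$ is ordinary of the same index, by Theorem A(1). By (3) we may use the same $s$ for both gradings. By (5), the function $m$ determines $(B,Q)$. So, by Proposition 5, it suffices to recover $m$ from $d$.

For $n=6,8$ this is done by (6). For $n=7$ we must also locate $p(a)$. The vectors with $q=1$ are $u+(1+q(u))a$ for $u\in V(E_6)$. Their sum is $\sum_u u+28a=0$. Omitting $a$ itself gives $\sum_{\alpha\in\Phi^+}\bar\alpha=a$. Hence
$$p(a)=\sum_{\alpha\in\Phi^+}p(\bar\alpha),$$
and by (2) the right side is determined by $d$.

Every special pure grading is ordinary when regarded as a $U$-grading. The formula for $W(\Gamma)$ therefore follows by comparing $\Gamma$ with ${}^\omega\Gamma$, as in part 3. ∎

**Remark.** The exceptional gradings must be excluded from the first assertion. All those with a given pair $(T,s)$ have $d=1$ on $T\setminus\{0,s\}$. By relabelling, every nondegenerate alternating form on $A\cong\mathbb F_2^6$ occurs as $\beta$. So they fall into $|\mathrm{GL}_6(\mathbb F_2)|/|\mathrm{Sp}_6(\mathbb F_2)|=13888$ isomorphism classes.
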